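\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\lap}{\blacktriangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Curvature estimates for the Laplacian flow from one trace-free tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Laplacian flow of closed $G_2$-structures on a compact
$7$-manifold extends as long as its trace-free Ricci tensor is bounded. The same
holds with the trace-free Ricci tensor replaced by the $27$-dimensional component
of the Weyl tensor, or by any member of a one-parameter family containing both.
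No assumption is made on the scalar curvature. For these two tensors it is enough
that the supremum norm be integrable in time. This strengthens the extension
theorem of Lotay and Wei, and the analogous statements for the Ricci flow are false.

The proof rests on two identities for the scalar curvature, one elliptic and one
parabolic, in which all uncontrolled derivatives appear in divergence form.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a compact $7$-manifold and $\varphi$ a closed $G_2$-structure on $\M$.
Bryant \cite{Bryant} proposed to deform $\varphi$ towards a torsion-free
structure by the Laplacian flow
\begin{equation}\label{flow}
\partial_t\varphi_t=\Delta_{\varphi_t}\varphi_t,\qquad d\varphi_t=0,\qquad
\varphi_0=\varphi .
\end{equation}
This is the gradient flow of Hitchin's volume functional in the cohomology class
of $\varphi$. By Bryant and Xu \cite{BX}, there is a unique solution on a maximal
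interval $[0,T_{\max})$. We study which parts of the curvature must become
unbounded when $T_{\max}<\infty$.

\subsection{Notions and conventions}

Indices refer to an orthonormal frame, and repeated indices are summed. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the tensor inner product and norm,
and $S^\circ$ for the trace-free part of a symmetric $2$-tensor $S$. The Hodge
Laplacian is $\Delta$, while $\lap=\nabla_i\nabla_i$. Curvature conventions are
those of \cite{Li}, so that $R_{jk}=R_{ijki}$. The scalar curvature is $R$ and the
Weyl tensor is $W$. Under $G_2$, the Weyl tensor splits into irreducible
components $W_{27}+W_{64}+W_{77}$; see \cite{CI}.

The torsion of a closed $G_2$-structure is the $2$-form $\tau=d^*\varphi$. Put
\[
w:=\tfrac12\tau_{ij}\tau_{ij}=-2R,\qquad A_{ij}:=\tau_{ik}\tau_{jk}.
\]
For a real number $\mu\ge0$ we define the trace-free symmetric $2$-tensor
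\begin{equation}\label{E}
E_\mu:=\Ric^\circ-\mu A^\circ .
\end{equation}
Its vanishing is Bryant's quadratic condition on $d\tau$, studied in
\cite{Bryant,Ball}. Four members of the family have a direct meaning.
\begin{itemize}
\item[(1)] $E_0$ is the trace-free Ricci tensor.
\item[(2)] $E_{1/3}$ measures the failure of $\varphi$ to be extremally
Ricci-pinched in the sense of \cite{Bryant}.
\item[(3)] $-2E_{1/2}$ is the trace-free part of $\partial_tg_t$.
\item[(4)] $E_{5/8}$ is a constant multiple of a contraction of $W_{27}$
(Lemma \ref{weyl}).
\end{itemize}
Integrals without a domain are over $\M$. The letter $C$ denotes positive
constants that depend at most on $\mu$ and may change from line to line.

\subsection{Main results}

Our starting point is the following theorem.

\begin{theorem}[Lotay--Wei \cite{LW}]\label{LW}
If $T_{\max}<\infty$, then both $\|\Rm\|+\|\nabla\tau\|$ and
$\|\Delta_{\varphi_t}\varphi_t\|$ are unbounded on $\M\times[0,T_{\max})$.
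\end{theorem}

Equivalently for the second quantity, the Ricci tensor is unbounded. Li \cite{Li}
made this quantitative and local by the method of Kotschwar, Munteanu and Wang
\cite{KMW}. A bound on $\Ric$ amounts to a bound on $E_\mu$ together with a bound
on $R$. We show that the second bound can be dropped.

\begin{theorem}\label{main}
Let $\mu\ge0$, and let $\varphi_t$, $t\in[0,T)$, solve \eqref{flow} on a compact
$7$-manifold. Suppose that, for some $K>0$,
\[
\|E_\mu\|\le K\ \text{ on }\M\times[0,T),\qquad
\|\Rm\|\le K\ \text{ on }\M\times\{0\}.
\]
Then
\begin{equation}\label{mainest}
-CKe^{CKt}\le R\le0,\qquad \|\Rm\|\le K\exp\big(Ce^{CKt}\big)
\end{equation}
on $\M\times[0,T)$. In particular, if $T<\infty$, the flow extends past $T$.
\end{theorem}

For most values of $\mu$, integrability in time is sufficient.

\begin{theorem}\label{BKM}
Let $\mu\in[0,\frac13)\cup(\frac12,\infty)$. If $T_{\max}<\infty$, then
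$\int_0^{T_{\max}}\max_\M\|E_\mu\|\,dt=\infty$. In particular,
\[
\int_0^{T_{\max}}\max_\M\|\Ric^\circ\|\,dt=\infty
\quad\text{and}\quad
\int_0^{T_{\max}}\max_\M\|W_{27}\|\,dt=\infty .
\]
\end{theorem}

Theorem \ref{BKM} is deduced from an inequality for a single closed
$G_2$-structure. Its constant does not depend on the volume, the diameter or the
injectivity radius.

\begin{theorem}\label{static}
Let $\mu\in[0,\frac13)\cup(\frac12,\infty)$ and $0<K\le Q$. A closed
$G_2$-structure on a compact $7$-manifold with $\|E_\mu\|\le K$ and
$\|\Rm\|\le Q$ satisfies
\[
\max_\M|R|\le CK\Big(1+\log\frac QK\Big).
\]
\end{theorem}

For the Ricci flow, the counterpart of Theorem \ref{LW} is due to Hamilton
\cite{Hamilton} and \v Se\v sum \cite{Sesum}. Theorems \ref{main} and \ref{BKM}
have no counterpart, because the shrinking round sphere has $\Ric^\circ=0$ and
$W=0$. According to the preprints \cite{OA1,OA2}, bounded scalar curvature
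prevents Ricci flow singularities in dimension four, but not in every dimension.

Lotay and Wei \cite{LW} asked whether the Laplacian flow extends as long as $R$
is bounded; see also \cite{Li} and the survey \cite{LL}. Fine and Yao \cite{FY}
proved this for the hypersymplectic flow, and flows with bounded torsion are
studied further in \cite{Chen,HY}. Estimates and long-time existence results
involving the Weyl tensor appear in \cite{LLpinch,LLZ}. Since $\|A^\circ\|$ is a
constant multiple of $|R|$, the question of Lotay and Wei is the endpoint
$\mu=\infty$ of the family \eqref{E}. Theorem \ref{main} settles every finite
$\mu\ge0$. We do not settle the endpoint, and our constants are not uniform as
$\mu\to\infty$.

In \cite{Li}, the evolution equation of $R$ is rearranged with the aim of
bounding $R$ from below. We do not try to give the derivative terms a sign.
We put them in divergence form and change the diffusion coefficient, and the
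coefficient of $R^2$ then becomes a square.

\begin{proposition}\label{evol}
Let $\mu>0$, $E=E_\mu$ and $D=\frac{2(5+6\mu)}{21\mu}$. Along \eqref{flow}, the
function $w=-2R$ satisfies
\begin{align*}
(\partial_t-D\lap)w={}&-\frac8{21}(1-3\mu)^2w^2+4(1-3\mu)\langle E,A\rangle
-4\|E\|^2\\
&+\frac23\dv P(E)+\frac8{3\mu}\dv\dv E,
\end{align*}
where $P(E)_i=E_{j\ell}\varphi_{i\ell k}\tau_{jk}$.
\end{proposition}

Several ideas are borrowed. The differential identities of Section \ref{s2} are
those used by Bryant \cite{Bryant} and Ball \cite{Ball} when $E_\mu=0$, with the
error terms retained. The case $\mu=0$ of Theorem \ref{static} is a heat-flow
version of Payne's proof \cite{Payne} that complete Einstein closed
$G_2$-structures are torsion-free. Lemma \ref{growth} follows the curvature
doubling argument of Wang \cite{Wang} for the Ricci flow. The use of a logarithmic
inequality to close an estimate goes back to Beale, Kato and Majda \cite{BKM}.

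The paper is arranged as follows. Section \ref{s2} collects identities for one
closed $G_2$-structure. Section \ref{s3} proves Proposition \ref{evol} and an
estimate for positive solutions of the heat equation, and its last subsection
proves the three theorems.

\section{Basic theory of closed $G_2$-structures}\label{s2}

We use the following standard facts \cite{Bryant,LW}, in the normalization of
\cite[Sections 2 and 3]{Li}. For a symmetric $2$-tensor $S$, let
\[
\mathsf i(S)_{ijk}=S_{i\ell}\varphi_{\ell jk}+S_{j\ell}\varphi_{i\ell k}
+S_{k\ell}\varphi_{ij\ell}.
\]
The torsion $\tau$ takes values in $\wedge^2_{14}\cong\mathfrak g_2$, and
\begin{equation}\label{basic}
\varphi_{ijk}\tau_{jk}=0,\qquad \nabla_i\tau_{ij}=0,\qquad
\|\nabla\tau\|\le C\|\Rm\|.
\end{equation}
Moreover,
\begin{equation}\label{h}
\Delta\varphi=d\tau=\mathsf i(h),\qquad h=-\Ric-\frac w6g+\frac12A,
\end{equation}
and $\partial_tg=2h$ along \eqref{flow}.

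\subsection{Algebraic identities for the torsion}

Define a vector field by
\[
P(S)_i:=\tfrac12\,\mathsf i(S)_{ijk}\tau_{jk}=S_{j\ell}\varphi_{i\ell k}\tau_{jk}.
\]
The two expressions agree by \eqref{basic}. We have $P(g)=0$ and
$\|P(S)\|\le C\sqrt w\,\|S\|$. Put $Z:=P(A)$.

\begin{lemma}\label{alg}
One has $\tr A=2w$, $\|A\|=w$, $\|A^\circ\|^2=\frac37w^2$, $*Z^\flat=\tau^3$ and
$\|Z\|^2\le\frac23w^3$. For every symmetric $2$-tensor $S$,
\begin{equation}\label{wedge}
\tau^2\wedge\mathsf i(S)=\big(2\langle S,A\rangle-w\tr S\big)\,dV .
\end{equation}
\end{lemma}

\begin{proof}
Every element of $\mathfrak g_2$ is conjugate into a fixed Cartan subalgebra.
At a given point we may therefore assume that
\begin{gather*}
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\tau=a_1e^{23}+a_2e^{45}+a_3e^{67},\qquad a_1+a_2+a_3=0 .
\end{gather*}
Then $w=\sum a_i^2$ and
$A=\mathrm{diag}(0,a_1^2,a_1^2,a_2^2,a_2^2,a_3^2,a_3^2)$. Since
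$2\sum a_i^4=w^2$, the first three identities follow. Next,
\[
Z=2\sum a_i^3\,e_1=6a_1a_2a_3\,e_1,\qquad \tau^3=6a_1a_2a_3\,e^{234567}.
\]
The cubic $x^3-\frac w2x-a_1a_2a_3$ has three real roots, so
$(a_1a_2a_3)^2\le w^3/54$. This gives the bound on $Z$.

Finally, $\tau^2\wedge\mathsf i(S)$ is $dV$ multiplied by
\[
2a_2a_3(S_{11}+S_{22}+S_{33})+2a_1a_3(S_{11}+S_{44}+S_{55})
+2a_1a_2(S_{11}+S_{66}+S_{77}).
\]
Substituting $a_2a_3=a_1^2-\frac w2$ and its permutations gives \eqref{wedge}.
\end{proof}

\subsection{Differential identities}

\begin{lemma}\label{div}
Every closed $G_2$-structure satisfies
\[
\dv A=\tfrac12\nabla w-P(h),\qquad \dv Z=-6\langle\Ric,A\rangle .
\]
\end{lemma}

\begin{proof}
By \eqref{basic}, $(\dv A)_i=(\nabla_j\tau_{ik})\tau_{jk}$. By \eqref{h},
\[
P(h)_i=\tfrac12(\nabla_i\tau_{jk}+\nabla_j\tau_{ki}+\nabla_k\tau_{ij})\tau_{jk}
=\tfrac12\nabla_iw-(\nabla_j\tau_{ik})\tau_{jk}.
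\]
This is the first identity. Lemma \ref{alg} gives
$(\dv Z)\,dV=d(\tau^3)=3\tau^2\wedge\mathsf i(h)$. From \eqref{h} we have
$\tr h=\frac w3$ and $\langle h,A\rangle=-\langle\Ric,A\rangle+\frac16w^2$. The
second identity now follows from \eqref{wedge}.
\end{proof}

Fix $\mu\ge0$ and write $E=E_\mu$. Then \eqref{E} and \eqref{h} become
\begin{equation}\label{split}
\Ric=-\frac w{14}g+\mu A^\circ+E,\qquad
h=\frac w{21}g+\Big(\frac12-\mu\Big)A^\circ-E .
\end{equation}
In particular,
\begin{equation}\label{Rich}
\|\Ric\|+\|h\|\le C(w+\|E\|).
\end{equation}

\begin{lemma}\label{divE}
One has
\begin{align}
\dv Z&=\frac67(1-3\mu)w^2-6\langle E,A\rangle,\label{divZ}\\
\dv P(h)&=\frac37(1-2\mu)(1-3\mu)w^2-3(1-2\mu)\langle E,A\rangle-\dv P(E),
\label{divP}\\
\frac{5+6\mu}{28}\,\lap w&=\mu\dv P(h)-\dv\dv E.\label{lapw}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{split} and Lemma \ref{alg},
\[
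\langle\Ric,A\rangle=-\tfrac17(1-3\mu)w^2+\langle E,A\rangle,\qquad
P(h)=(\tfrac12-\mu)Z-P(E).
\]
With Lemma \ref{div}, these give \eqref{divZ} and \eqref{divP}. The contracted
Bianchi identity says that $\dv\Ric=-\frac14\nabla w$. Hence
\begin{align*}
\dv E&=\Big(-\frac14+\frac1{14}\Big)\nabla w
-\mu\Big(\frac12\nabla w-P(h)-\frac27\nabla w\Big)\\
&=-\frac{5+6\mu}{28}\nabla w+\mu P(h).
\end{align*}
Taking one more divergence proves \eqref{lapw}.
\end{proof}

\subsection{The Weyl tensor}

For an algebraic curvature tensor $U$, put
$\mathcal F(U)_{ij}=U_{abcd}\varphi_{abi}\varphi_{cdj}$. The next identity is
essentially due to Cleyton and Ivanov \cite{CI}. We verify it in our conventions.

\begin{lemma}\label{weyl}
One has $\mathcal F(W)=-\frac{24}5E_{5/8}$. Consequently
$\|E_{5/8}\|\le C\|W_{27}\|$.
\end{lemma}

\begin{proof}
With $\bT=-\frac12\tau$, the $G_2$-Bianchi identity and the formula for the Ricci
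tensor \cite[(2.27), (3.6)]{Li} read
\begin{gather*}
\nabla_i\bT_{jk}-\nabla_j\bT_{ik}
=-\big(\tfrac12R_{ijab}+\bT_{ia}\bT_{jb}\big)\varphi_{abk},\\
R_{kp}=(\nabla_i\bT_{jk})\varphi_{ijp}+\tfrac14A_{kp}.
\end{gather*}
Contracting the first with $\varphi_{ijp}$ gives
$\mathcal F(\Rm)=-4\Ric+A-\frac12B$, where
$B_{pk}=\tau_{ia}\tau_{jb}\varphi_{ijp}\varphi_{abk}$. In the frame of Lemma
\ref{alg}, $B$ is invariant under the maximal torus and hence diagonal. Its
entries are $B_{11}=2w$ and $B_{22}=B_{33}=-4a_2a_3$, and similarly for the other
two pairs. Thus $B=2wg-4A$, and
\[
\mathcal F(\Rm)=-4\Ric+3A-wg .
\]

Recall that
$\varphi_{iab}\varphi_{jcb}=g_{ij}g_{ac}-g_{ic}g_{aj}+(*\varphi)_{iajc}$. This
identity shows that $\mathcal F(W)$ is trace-free. It also shows that, for
trace-free $S$, the map $\mathcal F$ sends
$S_{ad}g_{bc}+S_{bc}g_{ad}-S_{ac}g_{bd}-S_{bd}g_{ac}$ to $4S$. The curvature
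tensor is the sum of $W$, this tensor with $S=\frac15\Ric^\circ$, and a constant
curvature tensor. Therefore
\[
\mathcal F(W)=\mathcal F(\Rm)^\circ-\tfrac45\Ric^\circ
=-\tfrac{24}5\Ric^\circ+3A^\circ=-\tfrac{24}5E_{5/8}.
\]
By Schur's lemma, $\mathcal F$ annihilates $W_{64}$ and $W_{77}$.
\end{proof}

\section{Laplacian flows on closed $G_2$-structures}\label{s3}

\subsection{Evolution equations}

\begin{proof}[Proof of Proposition \ref{evol}]
Since $\partial_tg=2h$, the variation formula for the scalar curvature gives
\[
\partial_tw=-2\partial_tR=4\lap\tr h-4\dv\dv h+4\langle\Ric,h\rangle .
\]
By \eqref{h}, the contracted Bianchi identity and Lemma \ref{div},
\[
\dv h=\tfrac14\nabla w-\tfrac16\nabla w+\tfrac14\nabla w-\tfrac12P(h)
=\nabla\tr h-\tfrac12P(h).
\]
Thus $\partial_tw=2\dv P(h)+4\langle\Ric,h\rangle$. By \eqref{lapw} and the choice
of $D$, we have $D\lap w=\frac83\dv P(h)-\frac8{3\mu}\dv\dv E$. Hence
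\begin{equation}\label{pre}
(\partial_t-D\lap)w=-\frac23\dv P(h)+4\langle\Ric,h\rangle+\frac8{3\mu}\dv\dv E.
\end{equation}
From \eqref{split} we compute
\[
\langle\Ric,h\rangle=-\frac1{42}(1-3\mu)(1-6\mu)w^2
+\Big(\frac12-2\mu\Big)\langle E,A\rangle-\|E\|^2 .
\]
Insert this and \eqref{divP} into \eqref{pre}. The coefficient of $w^2$ is
\[
-\frac2{21}(1-3\mu)\big[3(1-2\mu)+(1-6\mu)\big]=-\frac8{21}(1-3\mu)^2,
\]
and that of $\langle E,A\rangle$ is $2(1-2\mu)+2-8\mu=4(1-3\mu)$.
\end{proof}

\subsection{Positive solutions of the heat equation}

We have no bound on derivatives of $E$, so the ordinary maximum principle does
not apply to \eqref{lapw} or to Proposition \ref{evol}. We shall test these
equations against a positive solution $u$ of the adjoint heat equation. This
requires an $L^1$ estimate for $\nabla^2u$. We obtain it from the classical
dissipation formula for the Fisher information \cite{BE}.

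Let $g_s$, $s\in[0,\sigma]$, be a smooth family of metrics on $\M$, and write
$\partial_sg=-2k$. Given $D>0$, let $u>0$ be a smooth solution of
\begin{equation}\label{heat}
\partial_su=D\lap u+(\tr k)u,\qquad \int u\,dV\Big|_{s=0}=1 .
\end{equation}
For every smooth function $\phi$,
\begin{equation}\label{dual}
\frac d{ds}\int\phi u\,dV=\int(\partial_s\phi+D\lap\phi)u\,dV .
\end{equation}
In particular, $u\,dV$ is a probability measure for each $s$. Put $f=\log u$ and
\[
F(s):=\int\|\nabla f\|^2u\,dV,\qquad H(s):=\int\|\nabla^2f\|^2u\,dV .
\]

\begin{lemma}\label{fisher}
One has $F^2\le7H$ and
\begin{equation}\label{Fprime}
F'=-2DH+2\int(k-D\Ric)(\nabla f,\nabla f)u\,dV-2\int(\tr k)\lap u\,dV .
\end{equation}
Suppose that $\|\Ric\|+\|k\|\le L(s)$, where $L\ge1$ is Lipschitz and
nonincreasing. Set
\[
J(s):=L+\int\big(\|\nabla^2u\|+\sqrt L\,\|\nabla u\|\big)\,dV .
\]
Then, with $C$ depending only on $D$,
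\begin{equation}\label{J}
\int_0^\sigma J\,ds\le C\log\big(F(0)+L(0)\big)+C\int_0^\sigma L\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $F=-\int(\lap f)u\,dV\le\sqrt{7H}$. Since
$\partial_sf=D(\lap f+\|\nabla f\|^2)+\tr k$, we have
\[
\partial_s\|\nabla f\|^2=2k(\nabla f,\nabla f)
+2\big\langle\nabla f,\nabla(D\lap f+D\|\nabla f\|^2+\tr k)\big\rangle .
\]
Apply \eqref{dual} to $\phi=\|\nabla f\|^2$, and use
$\int\langle\nabla f,\nabla\phi\rangle u\,dV=-\int(\lap\phi)u\,dV$. The terms
containing $D$ add up to
\[
D\int\big(2\langle\nabla f,\nabla\lap f\rangle-\lap\|\nabla f\|^2\big)u\,dV .
\]
The Bochner formula now gives \eqref{Fprime}.

Because $\nabla^2u=(\nabla^2f+df\otimes df)u$, we have
\[
\int\|\nabla^2u\|\,dV\le\sqrt H+F\le4\sqrt H,\qquad
\int\|\nabla u\|\,dV\le\sqrt F .
\]
It follows that $J\le C(\sqrt H+L)$, and \eqref{Fprime} yields
\[
F'\le-2DH+CL\sqrt H\le-DH+CL^2 .
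\]
Let $G=F+L$. Since $L$ is nonincreasing and $L\le G$, almost everywhere
\begin{equation}\label{logG}
(\log G)'\le-D\frac HG+CL .
\end{equation}
On the other hand, $G\sqrt H\le\sqrt7H+L\sqrt H\le4H+L^2$, so
$\sqrt H\le4H/G+L$. Integrating \eqref{logG} and using $G(\sigma)\ge1$ proves
\eqref{J}.
\end{proof}

The next lemma supplies the initial value of $u$.

\begin{lemma}\label{bump}
Suppose that a closed $G_2$-structure on $\M$ has $\|\Rm\|\le Q$, where $Q\ge1$.
Then there is a smooth function $u_0>0$ such that
\[
\int u_0\,dV=1,\qquad \int wu_0\,dV\ge\max_\M w-C,\qquad
\int\frac{\|\nabla u_0\|^2}{u_0}\,dV\le CQ^3 .
\]
\end{lemma}

\begin{proof}
We have $w=-2R\le CQ$, so $\|\nabla w\|\le CQ^{3/2}$ by \eqref{basic}. Let $x_0$
be a maximum point of $w$ and put $r=Q^{-3/2}$. Then $w\ge\max w-C$ on
$B(x_0,2r)$. Let $\eta=(2r-d(x_0,\cdot))_+$. Since $Qr^2\le1$, the Bishop--Gromov
inequality gives
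\[
\frac{\int\|\nabla\eta\|^2dV}{\int\eta^2dV}
\le\frac{\mathrm{vol}\,B(x_0,2r)}{r^2\,\mathrm{vol}\,B(x_0,r)}\le CQ^3 .
\]
Choose a smooth positive function $\tilde\eta$ sufficiently close to $\eta$ in
$W^{1,2}$, and take $u_0=\tilde\eta^2/\int\tilde\eta^2dV$.
\end{proof}

\subsection{Curvature estimates}

We proceed in four steps.
\begin{itemize}
\item[(a)] We bound $\log\|\Rm\|$ by the time integral of $\max\|h\|$.
\item[(b)] We test \eqref{lapw} against the heat flow of a fixed metric, which
proves Theorem \ref{static}.
\item[(c)] We combine (a) and (b) to prove Theorem \ref{BKM}.
\item[(d)] We test Proposition \ref{evol} against the adjoint heat flow of the
evolving metric, which proves Theorem \ref{main}.
\end{itemize}
The rescaling $\varphi_t\mapsto K^{3/2}\varphi_{t/K}$ preserves \eqref{flow} and
divides $\|\Rm\|$, $\|E\|$ and $w$ by $K$. For a solution with $\|\Rm\|\le1$ at
$t=0$, we put
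\[
Q(t):=\max\Big\{1,\ \max_{\M\times[0,t]}\|\Rm\|\Big\}.
\]

\medskip\noindent\textbf{Step (a).}
We use two estimates of Lotay and Wei \cite[Section 4]{LW} for the quantity
$\Lambda=(\|\Rm\|^2+\|\nabla\bT\|^2)^{1/2}$, which is comparable to $\|\Rm\|$ by
\eqref{basic}. First, if $\Lambda\le N$ initially, then $\Lambda\le2N$ for
$t\le c/N$, where $c>0$ is universal. Second, if $\Lambda\le N$ on a time interval
of length $1/N$, then $\|\nabla^m\Rm\|\le C_mN^{1+m/2}$ at the end of that
interval, with universal constants $C_m$.

\begin{lemma}\label{growth}
If $\|\Rm\|\le1$ at $t=0$, then
\[
\log Q(t)\le C+C\int_0^t\max_\M\|h\|\,dt' .
\]
\end{lemma}

\begin{proof}
We first record a compactness fact. Given constants $C'_m$, $m\ge0$, there is
$\varepsilon>0$ with the following property. If two metrics $g,g'$ on a compact
$7$-manifold both satisfy $\|\nabla^m\Rm\|\le C'_m$ for all $m$, and
$e^{-2\varepsilon}g\le g'\le e^{2\varepsilon}g$, then at each point
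\begin{equation}\label{close}
\big|\,\|\Rm_g\|_g-\|\Rm_{g'}\|_{g'}\big|<1 .
\end{equation}

Suppose not, and take pairs $g_i,g_i'$ with $\varepsilon_i\to0$ that violate
\eqref{close} at points $x_i$. Pull back both metrics to a ball of fixed small
radius by the exponential map of $g_i$ at $x_i$. The pullbacks of $g_i$
subconverge smoothly. The pullbacks of $g_i'$ are uniformly equivalent to the
Euclidean metric and have bounded curvature. By \cite{CGT}, their injectivity
radii at the origin are bounded below, so they too subconverge smoothly in their
own normal coordinates. Since $\varepsilon_i\to0$, small balls about the origin in
the two limits are isometric as pointed metric spaces. Such an isometry is smooth
by the Myers--Steenrod theorem. The two curvature norms at the origin therefore
agree, a contradiction.

By the first estimate of Lotay and Wei, there are universal constants $c_0>0$ and
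$Q_0\ge1$ such that $Q(t)\le Q_0$ for $t\le c_0$. For $j\ge1$, let $t_j$ be the
first time, if there is one, at which $Q=2^jQ_0$. Then $t_j>c_0$, and the maximum
of $\|\Rm\|$ at time $t_j$ equals $2^jQ_0$. By the second estimate, the metrics
\[
g=2^jQ_0\,g_{t_j},\qquad g'=2^jQ_0\,g_{t_{j+1}}
\]
satisfy universal bounds on all derivatives of curvature. Their curvature maxima
are $1$ and $2$, so \eqref{close} fails at some point. As $\partial_tg_t=2h$, we
conclude that
\[
\int_{t_j}^{t_{j+1}}\max_\M\|h\|\,dt\ge\varepsilon
\]
with $\varepsilon$ universal. Summing over $j$ proves the lemma.
\end{proof}

\noindent\textbf{Step (b).}

\begin{proof}[Proof of Theorem \ref{static}]
Rescale so that $K=1$, and put $N=\max w\le CQ$. We may assume that $N\ge1$. Solve
\eqref{heat} for the fixed metric $g$, with $k=0$, $D=1$ and the initial value of
Lemma \ref{bump}. By \eqref{Rich}, Lemma \ref{fisher} applies with the constant
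function $L=CN$. For $\sigma=21/N$ it gives
\begin{equation}\label{Jstatic}
\int_0^\sigma J\,ds\le C(1+\log Q).
\end{equation}
Since $\|E\|\le1$, $\|P(E)\|\le C\sqrt w$ and $\|A\|=w$, integration by parts gives
\begin{equation}\label{errors}
\Big|\int(\dv\dv E)u\,dV\Big|+\Big|\int(\dv P(E))u\,dV\Big|
+\Big|\int\langle E,A\rangle u\,dV\Big|\le CJ .
\end{equation}

Let $m(s)=\int wu\,dV$, so that $0\le m\le N$. By \eqref{dual}, \eqref{divP},
\eqref{lapw} and \eqref{errors},
\[
m'\ge a\int w^2u\,dV-CJ,\qquad a:=\frac{12\mu(1-2\mu)(1-3\mu)}{5+6\mu}.
\]
Our assumption on $\mu$ gives $a\ge0$, with equality only for $\mu=0$. Also
$\int w^2u\,dV\ge m^2$. Lemma \ref{bump} and \eqref{Jstatic} therefore yield a
number $\mathcal E=C(1+\log Q)$ such that
\begin{equation}\label{m}
m(s)\ge N-\mathcal E+a\int_0^sm^2\,ds'\qquad(0\le s\le\sigma).
\end{equation}

Suppose first that $\mu>0$. If $N\le2\mathcal E$, there is nothing to prove.
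Otherwise $m\ge N/2$ on $[0,\sigma]$. Taking $s=1/N$ in \eqref{m} and using
$m\le N$, we obtain $aN/4\le\mathcal E$, as required.

Now let $\mu=0$. By \eqref{split}, $\Ric\ge-\kappa g$ with
$\kappa=\frac N{14}+1$. Lemma \ref{fisher} gives
\[
F'\le-2H+2\kappa F\le-\tfrac27F(F-7\kappa).
\]
Wherever $y=F-7\kappa$ is positive, it satisfies $y'\le-\frac27y^2$. Hence
$F(s)\le7\kappa+\frac7{2s}$, and so $F(\sigma)\le\frac23N+7$. Integrate
\eqref{divZ} against $u(\sigma)$ and use the bound on $Z$ in Lemma \ref{alg}:
\begin{align*}
\frac67m(\sigma)^2&\le-\int\langle Z,\nabla u\rangle\,dV+6N\\
&\le\Big(\frac23N^3F(\sigma)\Big)^{1/2}+6N\le\frac23N^2+\frac{19}2N .
\end{align*}
Thus $m(\sigma)^2\le\frac79N^2+12N$, which implies $m(\sigma)\le\frac9{10}N+7$.
Comparing with \eqref{m}, we find $N\le10(\mathcal E+7)$.
\end{proof}

\noindent\textbf{Step (c).}

\begin{proof}[Proof of Theorem \ref{BKM}]
Rescale so that $\|\Rm\|\le1$ at $t=0$. Put
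\[
K(t)=1+\max_\M\|E\|,\qquad y(t)=1+\int_0^t\max_\M\|h\|\,dt' .
\]
Apply Theorem \ref{static} at time $t$ with the constants $K(t)$ and $K(t)Q(t)$.
Together with \eqref{Rich} and Lemma \ref{growth}, it gives
\begin{equation}\label{ode}
y'+\max_\M w\le CK(t)\big(1+\log Q(t)\big)\le CK(t)\,y .
\end{equation}
Suppose that $T_{\max}<\infty$ and that $\max\|E\|$ is integrable on
$[0,T_{\max})$. Then $y$ is bounded, and so is $Q$ by Lemma \ref{growth}. In view
of \eqref{basic}, this contradicts Theorem \ref{LW}. The last assertion follows by
taking $\mu=0$ and $\mu=\frac58$ and using Lemma \ref{weyl}.
\end{proof}

\noindent\textbf{Step (d).}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale so that $K=1$. If $\mu=0$, then \eqref{ode} gives
$y+\max w\le Ce^{Ct}$, and \eqref{mainest} follows from Lemma \ref{growth}.

Assume that $\mu>0$, and let $D$ be as in Proposition \ref{evol}. By \eqref{Rich}
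there is a constant $C_1\ge1$, depending only on $\mu$, such that
\[
\ell(t):=C_1\Big(1+\max_{\M\times[0,t]}w\Big)
\]
bounds $\|\Ric\|+\|h\|$ at time $t$. The function $\ell$ is nondecreasing and
locally Lipschitz, and $\ell\le CQ$.

Fix $t_0\in(0,T)$ and set $s=t_0-t$. As a function of $s\in[0,t_0]$, the metric
satisfies $\partial_sg=-2h$. Solve \eqref{heat} with $k=h$, starting from the
function that Lemma \ref{bump} provides for $\varphi_{t_0}$. Lemma \ref{fisher},
with $L(s)=\ell(t_0-s)$, and Lemma \ref{growth} give
\begin{equation}\label{Jflow}
\int_0^{t_0}J\,ds\le C+C\log Q(t_0)+C\int_0^{t_0}\ell\,dt
\le C+C\int_0^{t_0}\ell\,dt .
\end{equation}

The bound \eqref{errors} holds here too, since $\|E\|\le1$ and $w\le L$. In
Proposition \ref{evol}, the terms containing $w^2$ and $\|E\|^2$ are nonpositive.
By \eqref{dual}, therefore,
\[
\frac d{dt}\int wu\,dV=\int\big((\partial_t-D\lap)w\big)u\,dV\le CJ .
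\]
At $t=0$ the integral $\int wu\,dV$ is at most $C$. At $t=t_0$ it is at least
$\max_\M w(\cdot,t_0)-C$. From \eqref{Jflow} we obtain
\[
\max_\M w(\cdot,t_0)\le C+C\int_0^{t_0}\ell\,dt .
\]
The right-hand side is increasing in $t_0$, so
$\ell(t)\le C+C\int_0^t\ell\,dt'$ for every $t<T$. Gronwall's inequality gives
$\ell(t)\le Ce^{Ct}$, and Lemma \ref{growth} then gives $\log Q(t)\le Ce^{Ct}$.
These are the estimates \eqref{mainest}. If $T<\infty$, the flow extends past $T$
by \eqref{basic} and Theorem \ref{LW}.
\end{proof}

\end{document}
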